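\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem*{The*}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tO}{\tilde O}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Determinant formulas for Fuchsian systems]{Determinant formulas for unitary Fuchsian systems and for Hitchin's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the flat unitary connection of a stable parabolic bundle on a compact Riemann surface, and the K\"ahler potential of the moduli space, through limits of explicit finite determinants. We then give a formula of the same kind for the K\"ahler potential of Hitchin's hyper-K\"ahler metric. The formulas hold in every genus and rank, for arbitrary real weights, and at every stable point.
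\end{abstract}
\maketitle

\section{Introduction}
A stable parabolic bundle of degree zero on a compact Riemann surface carries a unique flat unitary connection \cite{NS,MS}, and a stable Higgs bundle carries a unique solution of the self-duality equations \cite{Hi,S2}. These solutions define the Narasimhan--Atiyah--Bott K\"ahler metric and Hitchin's hyper-K\"ahler metric on the respective moduli spaces. The existence proofs provide no formula for either metric. Even on a punctured sphere, they do not say which Fuchsian system with given flags is the unitarizable one.

L.~Heller and S.~Heller \cite{HH} single out two problems: to write down unitary connections so that the K\"ahler structure can be read off, and to compute all K\"ahler structures of the complex moduli space simultaneously. For rank $2$ on the $4$-punctured sphere they reduce the first problem to one unknown doubly periodic function, which suffices to recover Witten's volume formula. Expansions of Hitchin's metric have been obtained for small weights \cite{HHT,HHM} (see also \cite{U}) and for large Higgs fields \cite{FMSW}, the latter following the predictions of \cite{GMN}. Balanced metrics \cite{Wa,GKR} give approximations at arbitrary points, but each of them is itself defined by a non-linear equation.

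This paper answers both problems by limit formulas which involve only linear algebra on the algebraic data. For example, let $z_1,\dots,z_m\in\C\subset\CP^1$ carry weights $\alpha_i\in\mathbb R^r$ and flags given by matrices $g_i\in\SL(r,\C)$. Consider the matrix
\begin{equation}\label{matrix}
M_n(g)_{(i,\mu,j),(\mu',l)}=\binom lj\,z_i^{\,l-j}\,\Sym^n(g_i)_{\mu\mu'},
\end{equation}
where $\mu,\mu'$ label the monomials of degree $n$ in $r$ variables, $0\le l\le mn$, and $0\le j<n+\lfloor-\langle\mu,\alpha_i\rangle\rfloor$. We show that, up to additive constants,
\[\binom{n+r}{r+1}^{-1}\log\det(M_nM_n^*)=K+O(1/n)\]
on the stable locus. Here $K$ is a K\"ahler potential, and its first derivatives are the residues of the unitarizable Fuchsian system.

Section \ref{sec:fuchs} describes parabolic Higgs bundles in any genus by such matrices $g_i$ and defines the determinants. Section \ref{sec:det} computes their asymptotics and proves the formula for unitary connections (Theorem \ref{unitary}). The model is Tate's construction of N\'eron functions from division polynomials, with $\Sym^n$ in place of multiplication by $n$. The relation between determinants, Szeg\H o kernels and the K\"ahler form goes back to \cite{Q,Do,Fa,TZ}. A potential whose derivative is the unitary connection was constructed on the sphere by Meneses and Takhtajan \cite{MT}, as a critical value of the WZNW action. Those potentials take the flat metric as input. Our observation is that passing to symmetric powers makes this input negligible. The comparison of volumes which we use is in the spirit of \cite{BB}, and Lemma \ref{variation} is a variant of Malgrange's formula \cite{Ma}.

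Section \ref{sec:hitchin} treats Hitchin's metric (Theorem \ref{hitchin}). We double the rank and add many punctures of small weight, whose flags are graphs of the Higgs field. These flags reproduce the term $[\Phi,\Phi^*]$ of the self-duality equations, so that the estimates of section \ref{sec:det} apply.

\section{Fuchsian systems and Higgs fields}\label{sec:fuchs}
Let $X$ be a compact Riemann surface of genus $g_X$ with marked points $z_1,\dots,z_m$, $m\ge1$, and coordinates $w_i$ centered at $z_i$. Put $X^\circ=X\setminus\{z_1,\dots,z_m\}$. We write a Hermitian metric on the trivial bundle $\C^r\to X^\circ$ as $|v|_h^2=v^\dagger hv$, and set $A^*=h^{-1}A^\dagger h$. In a local coordinate $z$ with Euclidean area element $dA$, let
\[\theta=h^{-1}h_z,\qquad \kappa(h)=\theta_{\bar z}.\]
The Chern connection is $d+\theta\,dz$.

\subsection{Parabolic structures}
Fix \emph{weights} $\alpha_i$, i.e., real trace-free diagonal matrices whose entries differ by at most $1$. Given \emph{frames} $g=(g_i)\in\SL(r,\C)^m$, we call $h$ \emph{adapted} if $\det h=1$ and $h$ is mutually bounded with $g_i^\dagger|w_i|^{2\alpha_i}g_i$ near each $z_i$. The corresponding flag at $z_i$ consists of the spaces $g_i^{-1}\operatorname{span}\{e_j:\alpha_{ij}\ge\beta\}$. The parabolic degree of a subbundle of $\C^r\to X$ is its degree plus the sum of the weights which it inherits from these flags.

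\subsection{Parabolic Higgs fields}
A \emph{parabolic Higgs field} is a holomorphic $\mathfrak{sl}(r,\C)$-valued form $\Phi=\varphi\,dz$ on $X^\circ$ which is square integrable for adapted metrics. This is the usual strongly parabolic condition. Such a field has at most simple poles, and $|\Phi/dw_i|_h=O(|w_i|^{a-1})$ for some $a>0$ depending only on the weights. The pair $(g,\Phi)$ is \emph{stable} if all proper non-zero $\Phi$-invariant subbundles have negative parabolic degree. We call $g$ stable if $(g,0)$ is. We use the following known result.

\begin{The*}[{\cite[Theorem 6]{S2}, \cite{Ko,KW}}]
A stable pair has a unique adapted metric $h$, the harmonic metric, with
\begin{equation}\label{sd}
\kappa(h)=[\varphi,\varphi^*].
\end{equation}
In a holomorphic family of stable pairs parametrized by a manifold $T$, this metric is smooth on $T\times X^\circ$.
\end{The*}

For $\Phi=0$ this is the Mehta--Seshadri theorem. The connection $d+\theta\,dz$ is then Fuchsian with irreducible unitary monodromy, and
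\begin{equation}\label{compatible}
\theta\,dz-g_i^{-1}\alpha_ig_i\,dw_i/w_i\quad\text{is square integrable near }z_i.
\end{equation}

Working on the trivial bundle loses nothing, by the following version of Tyurin's parametrization.

\begin{Lem}\label{tyurin}
After adding marked points, every parabolic bundle $E$ of rank $r$ and any degree is projectively isomorphic to one given by weights and frames $g$ for which no non-zero parabolic Higgs field has all residues zero. All small deformations of $E$ with fixed determinant are then obtained by varying $g$.
\end{Lem}
\begin{proof}
Let $L$ be a line bundle of large degree and let $s\colon\C^r\to E\otimes L$ be general. Then $\det s$ has simple zeros, away from the parabolic points. Mark each zero with weights $(1,0,\dots,0)$, where $\ker s$ has weight $1$. Pull back the original flags, and subtract its mean from every weight vector. Up to a scalar factor, $s$ identifies the adapted metrics of the two bundles.

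A parabolic Higgs field $\Psi$ of $E$ has no residues in this trivialization exactly if $\Psi s=s\Psi'$ for some $\Psi'\in\mathfrak{sl}(r,\C)\otimes H^0(K_X)$. The pairs $(\Psi,\Psi')$ form a finite dimensional space independent of $L$. For a non-zero pair, the equation defines a subsheaf of $\Hom(\C^r,E)$ of rank less than $r^2$. Filtering this fixed bundle by line bundles shows that the space of solutions $s$ has dimension at most $(r^2-1)\deg L+C$, with $C$ depending only on $E$. The space of all $s$ has dimension $r^2\deg L+O(1)$, so a general $s$ solves none of these equations.

Finally, the Serre dual of the Kodaira--Spencer map for varying frames sends a parabolic Higgs field to its residues. It is injective, so the Kodaira--Spencer map is onto.
\end{proof}

Thus every moduli space of stable parabolic Higgs bundles with fixed determinant, including Hitchin's spaces without punctures, is covered by charts on which it is given by a holomorphic family $(g(t),\Phi_t)$.

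\subsection{The K\"ahler form}
Consider such a family, with $t$ a complex parameter, and denote $\partial_t$ by a dot. Put $\nu=h^{-1}\dot h$. Let $\xi\colon X\to\mathfrak{sl}(r,\C)$ be smooth and equal to $g_i^{-1}\dot g_i$ near each $z_i$.

\begin{Lem}\label{bounded}
The function $|\nu-\xi|_h$ is bounded on $X^\circ$, locally uniformly in $t$.
\end{Lem}
\begin{proof}
On a disc around $z_i$, apply the gauge transformation $g_i(t)$. The frame becomes constant and $\nu-\xi$ becomes $\nu$. The metric $h_{t'}$ solves \eqref{sd} for $\Phi_t$ up to a trace-free error $e$ with $|e|\le C|t-t'||w_i|^{2a-2}$. The endomorphism $b=h_{t'}^{-1}h_t$ is bounded, and \cite[Lemma 3.1]{S1} gives
\[\Delta\log\tr b\ge-C|e|,\qquad \Delta\tr b\ge-C|\tr(be)|.\]
For fixed $t'$, the first inequality and the maximum principle show that the $h_t$ are locally uniformly equivalent. Hence $f=\tr b-r$ is comparable to $|b-1|^2$. On the boundary of the disc it is $O(|t-t'|^2)$. As $\tr(be)=\tr((b-1)e)$, the second inequality yields
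\[\sup f\le C|t-t'|^2+C|t-t'|\sup\sqrt f.\]
Therefore $|b-1|\le C|t-t'|$.
\end{proof}

The next statement is a standard property of K\"ahler quotients, compare \cite{TZ,MT}.

\begin{Pro}\label{kaehler}
The expression
\begin{equation}\label{Theta}
\Theta(\partial_t)=\frac1\pi\int_X\tr\big(\theta\,\xi_{\bar z}+\varphi^*(\dot\varphi+[\xi,\varphi])\big)\,dA
\end{equation}
is independent of $\xi$, and
\begin{equation}\label{L2metric}
\partial_{\bar t}\,\Theta(\partial_t)=\frac1\pi\int_X\big(|\nu_{\bar z}|_h^2+|\dot\varphi+[\nu,\varphi]|_h^2\big)\,dA.
\end{equation}
Up to a universal factor, the right-hand side is Hitchin's metric, and for $\Phi\equiv0$ it is the Narasimhan--Atiyah--Bott metric.
\end{Pro}
\begin{proof}
Independence follows from \eqref{sd} by integration by parts. Put $v(\xi)=(\xi_{\bar z},\dot\varphi+[\xi,\varphi])$ and take $\xi$ holomorphic in $t$. We have $\partial_{\bar t}\theta=(\nu_{\bar z})^*$ and $\partial_{\bar t}\varphi^*=(\dot\varphi+[\nu,\varphi])^*$. Lemma \ref{bounded} permits differentiation under the integral, so
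\[\pi\,\partial_{\bar t}\Theta(\partial_t)=\langle v(\xi),v(\nu)\rangle_{L^2}.\]
Since this is independent of $\xi$, the vector $v(\nu)$ is orthogonal to $(\zeta_{\bar z},[\zeta,\varphi])$ for all $\zeta$ compactly supported in $X^\circ$. Take $\zeta=\chi^2(\nu-\xi)$, with cut-off functions $\chi\to1$ such that $\|d\chi\|_{L^2}\to0$. By Lemma \ref{bounded} we get $v(\nu)\in L^2$ and $\langle v(\xi),v(\nu)\rangle=\|v(\nu)\|^2$. Thus $(-\nu_{\bar z},\dot\varphi+[\nu,\varphi])$ is the representative of the deformation orthogonal to the complex gauge orbit. Its $L^2$ norm defines the metric.
\end{proof}

\subsection{Concrete formulas}\label{concrete}
Let $V_n=\Sym^n\C^r$, with monomial basis $e^\mu$. We denote the induced metric by $h^{(n)}$ and the induced Lie algebra action by $\xi^{(n)}$. In operator norm $|\xi^{(n)}|\le n|\xi|$. For trace-free $\xi$ we have
\begin{equation}\label{index}
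\tr(\xi^{(n)}\zeta^{(n)})=c_n\tr(\xi\zeta),\qquad
c_n=\binom{n+r}{r+1}=\frac{n(n+r)}{r(r+1)}\dim V_n.
\end{equation}

Fix two points $x_0\ne x_\infty$ of $X^\circ$, a coordinate at $x_0$, and a small disc $U$ of radius $\rho$ around $x_0$. For $k\ge1$ let
\[\mathcal P=H^0\big(X,K_X(kx_\infty+nz_1+\dots+nz_m)\big)\otimes V_n,\qquad \|s\|_0^2=\int_U|s|^2,\]
using the standard metric of $\C^r$. Near $z_i$, expand
\[\Sym^n(g_i)s=\sum_{\mu,\ j\ge-n}s_{i\mu j}\,w_i^j\,e^\mu\,dw_i.\]
Put $b_{i\mu}=\lfloor-\langle\mu,\alpha_i\rangle\rfloor\ge-n$, and define
\begin{equation}\label{D}
M(g)s=(s_{i\mu j})_{-n\le j<b_{i\mu}},\qquad D_{n,k}(g)=\det\big(M(g)M(g)^*\big).
\end{equation}
The adjoint refers to $\|\cdot\|_0$ and the standard norm on the target. The entries of $M$ are polynomials in $g$. Its kernel $\mathcal N$ consists of the forms which are square integrable near the marked points for adapted metrics.

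Suppose that $M$ is onto. Since $\sum_\mu\langle\mu,\alpha_i\rangle=0$, Riemann--Roch gives
\begin{equation}\label{dim}
d:=\dim\mathcal N\le(k+g_X-1+m)\dim V_n.
\end{equation}
Fix a unit volume element of $\mathcal P$. There is a unique $\mathfrak n(g)\in\Lambda^d\mathcal N$ whose wedge product with a lift of the standard basis of the target is this volume element. It is holomorphic in $g$, and
\begin{equation}\label{Dn}
D_{n,k}(g)=\|\mathfrak n(g)\|_0^2.
\end{equation}

\begin{Rem}\label{sphere}
By \eqref{Dn}, replacing $\|\cdot\|_0$ by a Hermitian norm within a factor $e^{O(n)}$ changes $\log D_{n,k}$ by a constant plus $O(nd)$. For $X=\CP^1$, $x_\infty=\infty$ and $k=2$, the elements of $\mathcal P$ are $P(z)\,dz/\prod(z-z_i)^n$ with $\deg P\le mn$. Declaring the monomials $z^le^\mu$ orthonormal is such a replacement. After a constant triangular change of the rows, $M$ becomes the matrix \eqref{matrix}.
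\end{Rem}

\section{Determinants of symmetric powers}\label{sec:det}
We compare $D_{n,k}$ with the geometry of an adapted metric of small curvature. Let $g(t)$ be a holomorphic family of frames and $h_t$ a smooth family of adapted metrics, with $t$ in a relatively compact parameter set. Fix an area form $\omega_0$ of total area one and an exponent $p_0>1$. We assume one of the following.
\begin{itemize}
\item[(a)] The $h_t$ are flat, and $k=2$. In this case we put $\vartheta=0$.
\item[(b)] $|\kappa(h_t)|_{h_t}dA\le\vartheta\,\omega_0$ for a fixed smooth function $\vartheta$ on $X^\circ$ with $\|\vartheta\|_{L^{p_0}}\le\eta$, where $0<\eta\le1$, and $k=\lceil\eta n\rceil$.
\end{itemize}
Let $X'$ be the complement of disjoint coordinate discs $\Delta_i$ around the $z_i$, chosen so that $\overline U$ and $x_\infty$ lie in its interior. Let $\xi$ vanish near $x_\infty$ and equal $g_i^{-1}\dot g_i$ near $\overline\Delta_i$.

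\begin{Pro}\label{main}
We have $D_{n,k}>0$, and there are smooth real functions $L_n(t)$, independent of $\xi$, such that
\begin{gather}
|L_n-\log D_{n,k}|\le d\,\big(C_0(n+k|\log\rho|)+C\big),\label{est1}\\
\Big|\dot L_n-\frac{c_n}\pi\int_X\tr(\theta\,\xi_{\bar z})\,dA\Big|\le nd\,\sup_{X'}|\nu-\xi|_h+Cn\sqrt k\,\dim V_n.\label{est2}
\end{gather}
The constants are independent of $n$ and $t$. Moreover, $C_0$ depends only on $X,\omega_0,x_0,x_\infty,p_0$, the coordinate at $x_0$, and a bound for $h^{\pm1}$ on $U$.
\end{Pro}

The proof occupies the next three subsections.

\subsection{Square integrable sections}
Let $\psi$ have mean zero and solve $\psi_{z\bar z}dA=(\vartheta-\int\vartheta\omega_0)\omega_0$. Then $|\psi|\le C_0$. Let $e^{-\phi_0}$ be a metric on $\mathcal O(x_\infty)$ with $(\phi_0)_{z\bar z}dA=\pi\omega_0$. On $V_n\otimes\mathcal O(kx_\infty)$ we use the metric
\[H=h^{(n)}e^{-k\phi_0-n\psi}.\]
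Since $n\int\vartheta\omega_0\le k$, its curvature satisfies
\begin{equation}\label{curv}
k\,\omega_0\le-\kappa(H)\,dA\le(2n\vartheta+\pi k)\,\omega_0.
\end{equation}
The H\"ormander--Demailly theorem \cite{De} on $X^\circ$ therefore solves $\bar\partial u=\tau$, for square integrable bundle-valued $(1,1)$-forms $\tau$, with
\begin{equation}\label{hormander}
\int_X|u|_H^2\le\frac Ck\int_X|\tau|^2_{H,\omega_0}\,\omega_0.
\end{equation}
Applying this to cut-off principal parts shows that arbitrary principal parts can be prescribed modulo $L^2$. In particular $M$ is onto and $D_{n,k}>0$. We define
\[\|s\|^2=\int_{X'}|s|_H^2,\qquad L_n=\log\|\mathfrak n(g)\|^2.\]
From now on, orthogonality refers to this norm.

By \eqref{Dn}, the following lemma implies \eqref{est1}.

\begin{Lem}
For $0\neq s\in\mathcal N$ we have $\big|\log(\|s\|^2/\|s\|_0^2)\big|\le C_0(n+k|\log\rho|)+C$.
\end{Lem}
\begin{proof}
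On $U$ the metric $H$ is within a factor $e^{C_0n}$ of the standard one, which gives the lower bound. Let $\mathcal G(\cdot,y)$ be the mean zero Green function of $\omega_0$ with singularity $\log|z-y|^2$, and put
\[v=\log(|s|_H^2/\omega_0)+2n\psi+\sum_i\mathcal G(\cdot,z_i).\]
Since $|s|_H^2/\omega_0=O(|w_i|^{-2})$, the function $v$ is bounded above. By \eqref{curv}, it satisfies $v_{z\bar z}dA\ge-(6k+C)\omega_0$ on $X^\circ$, hence on $X$. Now $\mathcal G\le C_0$, and the mean of $\mathcal G(\cdot,y)$ over $U$ is at least $-C_0(1+|\log\rho|)$. Green's representation formula gives
\[\sup_Xv\le\operatorname{mean}_Uv+C_0(6k+C)(1+|\log\rho|).\]
By Jensen's inequality the mean is at most $\log\|s\|_0^2+C_0n+C$. The upper bound follows because the $\mathcal G(\cdot,z_i)$ are bounded on $X'$ and $k\le 2n$.
\end{proof}

\subsection{The variation of the determinant}
Let $y\in X^\circ\setminus\{x_\infty\}$ and $v\in V_n$. There is a unique meromorphic form $S(\cdot,y)v$ orthogonal to $\mathcal N$ which has a simple pole with residue $v$ at $y$ and otherwise satisfies the local conditions defining $\mathcal N$. Write
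\[S(x,y)=\Big(\frac1{x-y}+\Gamma(y)+O(x-y)\Big)dx.\]
The trace-free part of $\Gamma\,dy$ does not depend on the coordinate. For an orthonormal basis $s_l=f_l\,dz$ of $\mathcal N$, put $\mathcal B=\sum f_lf_l^*$. Then $\mathcal B\ge0$ and $\int_{X'}\tr\mathcal B\,dA=d$.

\begin{Lem}\label{variation}
We have
\[\dot L_n=-\frac1\pi\int_X\tr(\xi^{(n)}_{\bar z}\Gamma)\,dA+\int_{X'}\tr\big((\nu-\xi)^{(n)}\mathcal B\big)\,dA.\]
\end{Lem}
\begin{proof}
We work at $t=0$. Let $R$ be the right inverse of $M_0$ whose image is orthogonal to $\mathcal N$. Then
\[\mathfrak n_t=\det(M_tR)\cdot\Lambda^d\big(1-R(M_tR)^{-1}M_t\big)\,\mathfrak n_0.\]
The derivative of the map in brackets has its image orthogonal to $\mathcal N$. Hence
\begin{equation}\label{first}
\dot L_n=\tr(\dot MR)+\int_{X'}\tr(\nu^{(n)}\mathcal B)\,dA.
\end{equation}

The sheaf defining $\mathcal N$ has no first cohomology. So, locally in $y$, there is a kernel $S^0$ which is holomorphic in $y$ and has the properties of $S$ except orthogonality. Then $Sv=S^0v-\sum\langle S^0v,s_l\rangle s_l$. From $\partial_{\bar y}(x-y)^{-1}=-\pi\delta_x$ we see that $\Gamma$ is continuous, that
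\begin{equation}\label{dbarGamma}
\Gamma_{\bar y}=\pi\,1_{X'}\mathcal B,
\end{equation}
and that $S$ is holomorphic in $y\in\Delta_i\setminus\{z_i\}$ off the diagonal.

We claim that
\begin{equation}\label{residues}
\tr(\dot MR)=\sum_i\res_{z_i}\tr(\xi^{(n)}\Gamma)\,dy.
\end{equation}
To compute the contribution of the rows belonging to $z_i$, use the coordinate $w_i$ and a basis in which $g_i(0)=1$. Write $b=\operatorname{diag}(b_{i\mu})$. For small $y$, expand
\[S(x,y)e^\mu=\sum_jR_{\mu j}(x)\,y^{-j-1}.\]
By Cauchy's formula, $R_{\mu j}$ is the unique form orthogonal to $\mathcal N$ which agrees with $x^je^\mu dx$ modulo $L^2$ at $z_i$ and satisfies the conditions defining $\mathcal N$ elsewhere. It vanishes for $j\ge b_{i\mu}$, and it is a column of $R$ for $-n\le j<b_{i\mu}$. For $j<b_{i\mu}$ write $R_{\mu j}=(x^je^\mu+E_{\mu j}(x))dx$. Since
\[\sum_{j<b_{i\mu}}x^jy^{-j-1}=\frac{(x/y)^{b_{i\mu}}}{x-y},\]
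we obtain $\Gamma(y)e^\mu=b\,e^\mu/y+\sum_{j<b_{i\mu}}E_{\mu j}(y)y^{-j-1}$. The residue in \eqref{residues} is therefore
\[\tr(b\,\xi^{(n)})+\sum_{\mu,\ j<b_{i\mu}}\big(\text{coefficient of }x^je^\mu\text{ in }\xi^{(n)}E_{\mu j}\big).\]
The terms with $j<-n$ vanish, because $E_{\mu j}$ is square integrable. The contribution of $z_i$ to $\tr(\dot MR)$ is the same expression with $b+n$ in place of $b$ in the first term. As $\tr\xi^{(n)}=0$, this proves \eqref{residues}.

By Stokes' theorem, the sum of the residues is $-\frac1\pi\int_{X^\circ}\partial_{\bar z}\tr(\xi^{(n)}\Gamma)\,dA$. Inserting \eqref{dbarGamma} and using \eqref{first} proves the lemma.
\end{proof}

\subsection{The kernel on the diagonal}
\begin{Lem}\label{diagonal}
On the support of $d\xi$ we have $\Gamma=-\theta^{(n)}+(\text{scalar})+O(\sqrt k)$ in the operator norm of $h^{(n)}$.
\end{Lem}
\begin{proof}
Fix $y$ in this support. There is a holomorphic matrix function $f$ with $f(y)=1$, $f'(y)=-\theta(y)$ and $f^\dagger hf=h(y)+O(|x-y|^2)$. In case (a) we take $f$ parallel, so that the error vanishes. Treat the scalar weight of $H$ in the same way. We obtain a holomorphic scalar multiple $F$ of $\Sym^n f$ with $F(y)=1$ such that $|F(x)v|_H$ is uniformly comparable to $|v|_{H(y)}$ for $|x-y|\le\varrho=c\,k^{-1/2}$. In case (b) this uses $n\varrho^2\le c^2/\eta$. For small $c$ this disc lies in $X'$.

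Let $|v|_{H(y)}=1$. Let $\chi$ be a standard cut-off function on the disc, equal to $1$ on the concentric disc of half the radius, and put
\[s=\chi\,F(x)v\,\frac{dx}{x-y}.\]
The smooth part $\tau$ of $\bar\partial s$ has squared $L^2$ norm $O(k)$. By \eqref{hormander}, $\tau=\bar\partial u$ with $\int_X|u|_H^2\le C$. If $\Pi$ is the orthogonal projection onto $\mathcal N$, then
\[S(\cdot,y)v=s-\Pi s-(u-\Pi u).\]
By the mean value inequality, unit vectors of $\mathcal N$ are $O(1/\varrho)$ on the support of $\chi$. Since $s$ has $L^1$ norm $O(\varrho)$, we get $\|\Pi s\|\le C$. Thus both correction terms have bounded norm and are holomorphic for $|x-y|<\varrho/2$. Their values at $y$ are $O(1/\varrho)$. The constant term of $s$ at $y$ is $F'(y)v$, which proves the claim.
\end{proof}

Lemmas \ref{variation} and \ref{diagonal}, together with \eqref{index}, give \eqref{est2}. This completes the proof of Proposition \ref{main}.

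\subsection{Unitary connections in terms of determinants}
The stable frames form a Zariski open, hence connected, subset $T\subset\SL(r,\C)^m$. Assume that it is non-empty and fix $g^0\in T$.

\begin{The}\label{unitary}
The functions
\[K_n(g)=\frac1{c_n}\log\frac{D_{n,2}(g)}{D_{n,2}(g^0)}\]
satisfy $K_n=K+O(1/n)$ locally uniformly on $T$, where $K$ is a smooth potential for the pull-back of the Narasimhan--Atiyah--Bott metric. The residues $A_i$ of the flat unitary connection are given by
\begin{equation}\label{dK}
\partial K=-\sum_i\tr(A_i\,g_i^{-1}dg_i).
\end{equation}
On the sphere, $D_{n,2}$ may be replaced by $\det(M_nM_n^*)$ with $M_n$ as in \eqref{matrix}.
\end{The}
\begin{proof}
Apply Proposition \ref{main}(a) to the flat metrics. By \eqref{index} and \eqref{dim}, the right-hand sides of \eqref{est1} and \eqref{est2} are $O(c_n/n)$. Hence $c_n^{-1}\partial L_n=\Theta+O(1/n)$. Integration along paths shows that $c_n^{-1}(L_n-L_n(g^0))$ converges at this rate to a real function $K$ with $\partial K=\Theta$. By \eqref{est1}, so does $K_n$. Proposition \ref{kaehler} shows that $K$ is a potential. Since $\theta$ is meromorphic, Stokes' theorem turns \eqref{Theta} into \eqref{dK}. The last statement is Remark \ref{sphere}.
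\end{proof}

On the sphere the connection is $d+\sum A_i\,dz/(z-z_i)$. In higher genus we use the presentation of Lemma \ref{tyurin}. The connection is then the unique solution of the linear conditions \eqref{compatible} with residues $A_i$, because two solutions differ by a parabolic Higgs field without residues.

\begin{Cor}\label{pointwise}
For every stable $g$ and every $\xi\in\mathfrak{sl}(r,\C)$, let $K_n(t)$ be the value of $K_n$ when $g_l$ is replaced by $g_le^{t\xi}$. Then
\[\tr(A_l\xi)=-\frac{n^{1/3}}4\sum_{j=0}^3i^{-j}K_n(i^jn^{-1/3})+O(n^{-2/3}).\]
Moreover, $\partial K_n=c_n^{-1}\tr\big(dM\,M^*(MM^*)^{-1}\big)$ converges to \eqref{dK} in $L^2_{\rm loc}(T)$ with error $O(n^{-1/2})$.
\end{Cor}
\begin{proof}
The first formula follows from Theorem \ref{unitary} and the Taylor expansion of $K$. By \eqref{Dn}, $K_n$ is plurisubharmonic. It is locally uniformly bounded, so its Laplacian has locally bounded mass. For $f=K_n-K$ and a cut-off function $\chi$ in a chart, this gives
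\[\int\chi|\nabla f|^2=-\int\chi f\Delta f+\frac12\int f^2\Delta\chi=O(1/n).\qedhere\]
\end{proof}

\begin{Rem}
Consider the Fuchsian systems $\nabla^{u,\lambda}$ of \cite[\S2]{HH} on the $4$-punctured sphere. They have weights $\pm\rho_0,\dots,\pm\rho_3$ and eigenlines $[1:0]$, $[1:1]$, $[0:1]$, $[u:1]$. Move the punctures into $\C$ and take $g_3=\left(\begin{smallmatrix}0&1\\-1&u\end{smallmatrix}\right)$ as the last frame. The lower left entry of the last residue is $-\lambda$. By \eqref{dK}, for stable $u\notin\{0,1,m,\infty\}$, with $m$ the cross-ratio parameter of \cite{HH}, the system is unitarizable exactly for
\[\lambda=-\frac{\partial}{\partial u}\lim_{n\to\infty}\frac6{n^3}\log\frac{\det(M_nM_n^*)(u)}{\det(M_nM_n^*)(u_0)}.\]
This determines the Mehta--Seshadri section of \cite[\S4]{HH}, including its unknown periodic part.

As a check, suppose that all $u\in\CP^1$ are stable. Passing to a frame which is regular at $u=\infty$, \eqref{dK} shows that $K-2\rho_3\log|u|^2$ is smooth there. Hence the Atiyah--Bott form $2\pi i\,\partial\bar\partial K$ has total mass $8\pi^2\rho_3$. This is the value of Witten's formula in this chamber, in the normalization of \cite{HH}.
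\end{Rem}

\section{On Hitchin's hyper-K\"ahler metric}\label{sec:hitchin}
\subsection{Concrete formulas II}
Fix a non-constant meromorphic function $z$ on $X$ which is a coordinate at $x_0$, and write $\Phi=\varphi\,dz$. Let $Z\subset\C$ consist of the finite values of $z$ at its ramification points, at the marked points, and at $x_0$ and $x_\infty$. For a large integer $N$ put
\[\delta=2^{-N},\qquad\ell=\delta^6,\qquad\varepsilon=\frac{\ell^2}{4\pi\delta^2},\]
\[\Omega_N=\{|z|\le N,\ \operatorname{dist}(z,Z)\ge1/N\}\subset X,\qquad\Lambda_N=\{q\in\Omega_N:z(q)\in\ell\,\Z[i]\}.\]
To a pair $(g,\Phi)$ we associate the following weights and frames of rank $2r$.
\begin{itemize}
\item At $z_i$ we take the weights $\alpha_i\oplus\alpha_i$ and the frame $g_i\oplus g_i$.
\item For each $q\in\Lambda_N$ we mark the four nearby points $p$ with $z(p)=z(q)+j\ell/4$, $j=0,\dots,3$. They have weights $\varepsilon1_r\oplus(-\varepsilon)1_r$, and their frames $g_p$ are the four matrices
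\[\mat{1&0\\\mp\delta\varphi(q)&1},\qquad\mat{1&0\\\mp\delta\varphi(q)&1}J,\qquad\text{where } J=\mat{0&1\\-1&0}.\]
\end{itemize}
Let $\hat D_{N,n}(g,\Phi)$ be the determinant \eqref{D} of these data, with $k=\lceil n/\log N\rceil$ and $\rho=1/(2N)$. The entries of the underlying matrix are polynomials in the $g_i$ and the values $\varphi(q)$. Put $\hat c_n=\binom{n+2r}{2r+1}$.

\begin{The}\label{hitchin}
Let a connected complex manifold $T\ni t_0$ parametrize a holomorphic family of stable pairs, and put
\[K_{N,n}(t)=\frac1{2\hat c_n}\log\frac{\hat D_{N,n}(t)}{\hat D_{N,n}(t_0)}.\]
There is a potential $K$ on $T$ for the pull-back of Hitchin's metric, with $\partial K=\Theta$, such that for every compact set $T'\subset T$ and all large $N$
\[\limsup_{n\to\infty}\ \sup_{T'}|K_{N,n}-K|\le\frac{C(T')}{\log N}.\]
\end{The}

We will construct an almost flat metric adapted to the new data and apply Proposition \ref{main}(b). We do not need the new data to be stable.

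\subsection{An almost flat metric}
Let $h$ be the harmonic metric. All estimates are uniform on compact subsets of $T$. We write $\tO(x)$ for a quantity bounded by $CN^Cx$.

On the $1/(2N)$-neighborhood of $\Omega_N$, the matrices $h^{\pm1},\varphi,\dot\varphi$ and their derivatives in $z,\bar z$ of any fixed order are $\tO(1)$. To see this near a puncture, take a disc of radius $|w_i|/2$ around the given point, rescale it to unit size, and apply the constant gauge $|w_i|^{\alpha_i}g_i$. The metric becomes uniformly equivalent to the identity and the Higgs field becomes bounded. The interior estimates for \eqref{sd} then apply (\cite[Proposition 1]{BS} and Schauder theory). By Lemma \ref{bounded}, also $\dot h=\tO(1)$.

\subsubsection*{The flags}
Put $h_0=h\oplus h$, $G_0=h_0^{1/2}$ and $W_p=g_p^{-1}(\C^r\oplus0)$. Let $\tilde P_p$ be the $h_0(q)$-orthogonal reflection which is $+1$ on $W_p$. With $B=\pm\delta\varphi(q)$ and $Q=(1+B^*B)^{-1}$, the four reflections belonging to $q$ are
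\begin{equation}\label{reflection}
2\mat{Q&QB^*\\BQ&BQB^*}-1
\end{equation}
and their conjugates by $J$. In the sum the off-diagonal blocks cancel, and each diagonal block is $4[B,B^*]+\tO(\delta^4)$. By \eqref{sd},
\begin{equation}\label{sum}
\sum_{p\text{ near }q}\tilde P_p=4\delta^2\,\kappa(h_0)(q)+\tO(\delta^4).
\end{equation}
Let $P_p^0=G_0(q)\tilde P_pG_0(q)^{-1}$. This is a Hermitian matrix.

\subsubsection*{The metric}
Choose a smooth radial function $\lg_1$ on $\C$ which equals $\log|z|^2$ for $|z|\ge1$, and put $\lg_s(z)=\lg_1(z/s)+\log s^2$. Then $(\lg_s)_{z\bar z}=\pi\beta_s$, where $\beta_s(z)=s^{-2}\beta_1(z/s)$ has integral one and support in $|z|\le s$. Let $\sigma=\delta^3$ and $\ell'=\ell/10$, and define
\[Y=\varepsilon\sum_pP_p^0\,(\lg_{\ell'}-\lg_\sigma)(z-z(p)),\qquad
f_p=\varepsilon\big(\log|\cdot|^2-\lg_{\ell'}\big)(z-z(p)).\]
Each term is taken on the sheet through $p$. The $f_p$ are supported in the closures of the disjoint discs $\Delta_p$ of radius $\ell'$.

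Put $G_1=e^{Y/2}G_0$ and $h_1=G_1^\dagger G_1$. Let $P_p$ be the Hermitian reflection which is $+1$ on $G_1(p)W_p$, and set
\[G=\exp\Big(\frac12\sum_pf_pP_p\Big)G_1,\qquad\hat h=G^\dagger G.\]
The metric $\hat h$ has determinant one and equals $h_0$ near the $z_i$ and on $U$. Near $p$, the function $e^{f_p}$ is comparable to $|z-z(p)|^{2\varepsilon}$. Since $G_1$ is smooth and $\varepsilon<1/2$, the choice of $P_p$ makes $\hat h$ adapted at $p$.

\begin{Lem}\label{almostflat}
There are $p_0>1$ and $c>0$, independent of $N$, and smooth functions $\vartheta_N$ on the complement of all marked points, such that
\[|\kappa(\hat h)|_{\hat h}\,dA\le\vartheta_N\,\omega_0,\qquad\|\vartheta_N\|_{L^{p_0}}=O(N^{-c}).\]
\end{Lem}
\begin{proof}
For any invertible $G$, with $A=G_{\bar z}G^{-1}$, one computes
\begin{equation}\label{F}
\mathcal F(G):=G\,\kappa(G^\dagger G)\,G^{-1}=A_z+(A_z)^\dagger+[A^\dagger,A].
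\end{equation}
At each point, $O(\sigma^2/\ell^2)$ terms contribute to $Y$. The gradient of the term belonging to $p$ is $O(\varepsilon/(|z-z(p)|+\ell))$. Therefore
\begin{equation}\label{Y}
Y,\dot Y=\tO(\delta^4),\qquad dY=O(\varepsilon\sigma/\ell^2)=O(\delta),\qquad Y_{z\bar z}=O(\delta^{-2}).
\end{equation}
The only second derivative in \eqref{F} is $\partial_z\partial_{\bar z}$. Hence
\[\mathcal F(G_1)=\mathcal F(G_0)+Y_{z\bar z}+\tO(\delta).\]
We write this as
\begin{equation}\label{F1}
\mathcal F(G_1)=\pi\varepsilon\sum_pP_p^0\beta_{\ell'}(z-z(p))+\mathcal E+\tO(\delta),
\end{equation}
where
\[\mathcal E=\mathcal F(G_0)-\pi\varepsilon\sum_pP^0_p\beta_\sigma(z-z(p)).\]
Replacing $z(p)$ by $z(q)$ in the last sum costs $O(\varepsilon/(\ell\sigma))=O(\delta)$. By \eqref{sum} and $4\pi\varepsilon\delta^2=\ell^2$, we get
\[\mathcal E=\mathcal F(G_0)-\ell^2\sum_q\mathcal F(G_0)(q)\,\beta_\sigma(z-z(q))+\tO(\delta).\]
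This contains a Riemann sum for a mollification of $\mathcal F(G_0)$. So $\mathcal E=\tO(\delta)$ at points of $\Omega_N$ at distance at least $2\sigma$ from its boundary. Within distance $2\sigma$ of the boundary, a set of area $\tO(\sigma)$, we have $\mathcal E=\tO(1)$.

Next consider $\Delta_p$. Write $f=f_p$ and $s=|z-z(p)|/\ell'$. Here
\[A=\tfrac12f_{\bar z}P_p+e^{fP_p/2}A_1e^{-fP_p/2},\]
where $A_1=(G_1)_{\bar z}G_1^{-1}=\tO(1)$ and $(A_1)_z=\tO(\delta^{-2})$. Moreover $|f|\le C\varepsilon(1+|\log s|)$ and $|df|\le C\delta^4/s$. By \eqref{F}, away from $p$,
\[\mathcal F(G)-\mathcal F(G_1)-f_{z\bar z}P_p=\tO\big(e^{2|f|}(\delta^{-2}|f|+|df|)\big)=\tO(\delta s^{-4/3}).\]
Now $f_{z\bar z}=-\pi\varepsilon\beta_{\ell'}(z-z(p))=O(\delta^{-2})$ and $P_p-P_p^0=\tO(\delta^4)$. Thus $f_{z\bar z}P_p$ cancels the first term of \eqref{F1} up to $\tO(\delta^2)$, and
\[\mathcal F(G)=\mathcal E+\tO(\delta s^{-4/3})\quad\text{on }\Delta_p.\]

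For $p_0<3/2$, these bounds show that the $L^{p_0}$ norm of the curvature over the $2\sigma$-neighborhood of $\Omega_N$ is exponentially small in $N$. On the rest of $X$ we have $\hat h=h_0$, with curvature bounded by $C|\varphi|_h^2\,dA$. This density lies in $L^{p_1}$ for some $p_1>1$, and the area of the region is at most a negative power of $N$. We choose $1<p_0<\min(p_1,3/2)$ and apply H\"older's inequality. All pointwise bounds are uniform in $t$, so they have a common smooth majorant $\vartheta_N$ as required.
\end{proof}

\subsection{Proof of Theorem \ref{hitchin}}
Fix a parameter value and a tangent direction. Choose $\xi$ for the original data, independent of $N$ and vanishing near $x_\infty$. Put $\xi_0=\xi\oplus\xi$ and $\varphi'=\dot\varphi+[\xi,\varphi]$. Let $X'$ be the complement of the $\Delta_p$ and of sufficiently small discs around the $z_i$. Then $\hat h=h_1$ on $X'$.

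We may multiply $g_p(t)$ on the left by $u(t)\oplus u(t)$, for any holomorphic $u(t)\in\SL(r,\C)$. This commutes with the weights, so it acts on the rows of $M$ through a representation of $\SL(r,\C)$, which has determinant one. It changes neither adaptedness nor $\mathfrak n$, and hence does not change $L_n$. Choose $u=1$ and $\dot u=\xi(q)$ at the given parameter. Then
\[g_p^{-1}\dot g_p=\xi_0(q)+y_p,\qquad y_p=\mat{0&0\\\mp\delta\varphi'(q)&0},\]
with $y_p$ conjugated by $J$ for the last two frames.

Let $\chi_p$ be a cut-off function which equals $1$ near $\overline\Delta_p$ and is supported within distance $\ell/9$ of $p$. Put
\[\hat\xi=\xi_0+\sum_p\chi_p\zeta_p,\qquad\zeta_p=\xi_0(q)-\xi_0+y_p=y_p+\tO(\ell).\]
This field is admissible in Proposition \ref{main}. By \eqref{Y}, on $X'$ we have
\[\hat h^{-1}\partial_t\hat h-\hat\xi=(\nu-\xi)\oplus(\nu-\xi)+\tO(\delta),\]
where the error is supported in the $2\sigma$-neighborhood of $\Omega_N$. Lemma \ref{bounded} gives
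\begin{equation}\label{uniform}
\sup_{X'}|\hat h^{-1}\partial_t\hat h-\hat\xi|_{\hat h}\le C,\quad\text{with $C$ independent of $N$.}
\end{equation}

It remains to compute the integral in \eqref{est2}. Since $\hat\xi_{\bar z}$ is supported in $X'$, we can use the connection form $\theta_1$ of $h_1$, which is smooth at the points $p$. By \eqref{Y}, $\theta_1=\theta\oplus\theta+\tO(\delta)$. So $\xi_0$ contributes
\[\frac2\pi\int_X\tr(\theta\,\xi_{\bar z})\,dA+\tO(\delta).\]
For the term belonging to $p$, integrate by parts and use \eqref{F1}. On the support of $\chi_p$ we have $\mathcal E=\tO(1)$, $\zeta_p=\tO(\delta)$ and $G_1=G_0(q)+\tO(\delta^4)$. Therefore
\begin{align*}
\frac1\pi\int\tr\big(\theta_1(\chi_p\zeta_p)_{\bar z}\big)\,dA
&=-\frac1\pi\int\tr\big(\kappa(h_1)\chi_p\zeta_p\big)\,dA\\
&=-\varepsilon\tr(\tilde P_py_p)+\tO(\ell^2\delta)\\
&=\frac{\ell^2}{2\pi}\tr(\varphi^*\varphi')(q)+\tO(\ell^2\delta),
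\end{align*}
where the last step uses \eqref{reflection}.

There are four points $p$ for each of the $\tO(\ell^{-2})$ points $q$. Their contributions form a Riemann sum for $\frac2\pi\int_{\Omega_N}\tr(\varphi^*\varphi')\,dA$, with total error $\tO(\delta)$. Near a puncture, both $\Phi$ and $\varphi'dz$ have $h$-norm $O(|w_i|^{a-1})$. Hence the integral over $X\setminus\Omega_N$ is $O(N^{-c})$, after decreasing $c$. Comparing with \eqref{Theta}, we obtain
\begin{equation}\label{limit}
\frac1\pi\int_X\tr(\hat\theta\,\hat\xi_{\bar z})\,dA=2\,\Theta(\partial_t)+O(N^{-c}).
\end{equation}

By Lemma \ref{almostflat}, Proposition \ref{main}(b) applies in rank $2r$ with $\eta=1/\log N$ once $N$ is large. Its constant $C_0$ is independent of $N$, because $\hat h=h\oplus h$ on $U$. Also $\eta|\log\rho|$ is bounded. For fixed $N$, \eqref{index} and \eqref{dim} give
\[\limsup_{n\to\infty}\frac{nd}{\hat c_n}\le2r(2r+1)\,\eta.\]
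The terms of \eqref{est1} and \eqref{est2} which contain $C$ are $o(\hat c_n)$. Together with \eqref{uniform} and \eqref{limit}, this yields
\[\limsup_{n\to\infty}\ \sup\Big(\frac{|L_n-\log\hat D_{N,n}|}{2\hat c_n}+\Big|\frac{\partial L_n}{2\hat c_n}-\Theta\Big|\Big)=O\Big(\frac1{\log N}\Big)\]
on every compact subset of $T$. In particular $\Theta+\bar\Theta$ is a locally uniform limit of exact forms. So it equals $dK$ for a real function $K$ with $K(t_0)=0$. Integration along paths from $t_0$ gives the stated estimate, and $K$ is a potential by Proposition \ref{kaehler}. \qed

\begin{Cor}
Along any holomorphic disc of stable pairs, the value at $t=0$ of Hitchin's metric \eqref{L2metric} is
\[\lim_{N\to\infty}\ \limsup_{n\to\infty}\ \frac1{4s_N^2}\sum_{j=0}^3\big(K_{N,n}(i^js_N)-K_{N,n}(0)\big),\qquad s_N=(\log N)^{-1/4}.\]
\end{Cor}
\begin{proof}
The function $K$ is smooth, being a potential for the pull-back of a smooth metric. Its difference quotient is $K_{t\bar t}(0)+O(s_N^2)$. By Theorem \ref{hitchin}, replacing $K$ by $K_{N,n}$ costs $O(s_N^{-2}/\log N)$ for large $n$.
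\end{proof}

\begin{Rem}
By Lemma \ref{tyurin}, the corollary applies to every tangent vector at every stable point of the moduli space. The holomorphic symplectic form is algebraic, being given by Serre duality. Its real and imaginary parts, together with the metric, determine the other two complex structures by linear algebra. The determinants $\hat D_{N,n}$ thus compute the whole hyper-K\"ahler structure.

The formulas are limits rather than closed expressions. The parameters in Theorem \ref{hitchin} were chosen to keep the proof short, and we make no claim about numerical efficiency.
\end{Rem}

\end{document}
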